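\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{Linear Polarization of Gravitational Waves beyond Two Colliding Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bubble collisions in a first-order phase transition emit gravitational waves (GWs), and a collision of exactly two bubbles is known to give a linearly polarized signal. A third bubble was expected to destroy this property. We show that three Lorentz-invariant vacuum bubbles emit exactly linearly polarized waves, at all frequencies and for any scalar potential. For thin walls we obtain the waveform in closed form, and an explicit four-bubble waveform shows that the number three cannot be increased. We then show in the bulk-flow model, also during radiation domination, that linear polarization returns on short time scales for any number of bubbles. For subluminal walls it survives the average over nucleation histories and the sum over Hubble patches, where it appears as a vanishing ratio of fourth-order cumulants.
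\end{abstract}

\maketitle

\section{Introduction}

LISA and the Einstein Telescope will search for GWs from first-order phase transitions~\cite{LISA,ET}. Most predictions concern the power spectrum, which retains little of the geometry of a collision. Polarization retains more. Trailovi\'c~\cite{Trailovic} showed that two spherical bubbles emit a linearly polarized wave, identified slow transitions with about two bubbles per Hubble volume, and proposed fourth-order statistics as a probe of them. That argument uses axial symmetry, and the polarization was not expected to persist for three or more bubbles. Even in those slow transitions, only $22$--$27\%$ of the Hubble patches contain exactly two.

Much of what is known about individual collisions also concerns pairs. Two vacuum bubbles have an $O(1,2)$ symmetry~\cite{HMS}, which forbids radiation unless it is broken, for example by a time cutoff~\cite{Wu,KTW}. A compact dimension can reduce it to $SO(1,1)$ and so allow GWs~\cite{Salem}. Two-bubble waveforms were computed in the quadrupole approximation in Ref.~\cite{Kim}. Recent work builds many-bubble spectra out of pairs~\cite{Ghoderao,Buschmann}, and Ref.~\cite{Buschmann} tests this against three-bubble lattice spectra. For many thin walls, spectra are known in the envelope~\cite{KT} and bulk-flow~\cite{Jinno,Konstandin} models. The latter describes ultrarelativistic walls whose energy losses after collision are negligible~\cite{Strumia}.

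In this work, we remove the restriction to two bubbles in two ways. First, we show that three vacuum bubbles radiate with exact linear polarization. The reason is a mirror symmetry of spacetime which in general is not a mirror symmetry of space. We calculate the thin-wall waveform and show that exact polarization fails for four bubbles. Second, we turn to the setting of Ref.~\cite{Trailovic}, with radiation domination, bubbles that may be of Hubble size, and a fluctuating bubble number. There we show that the high-frequency signal of any number of bubbles consists of linearly polarized bursts, and we derive the consequence for the stochastic background.

\section{Collision of three spherical bubbles}

We use $c=1$ and signature $(-,+,+,+)$. We let the wave propagate along $z$, with $k^\mu=(1,0,0,1)$, and leave the bubbles in arbitrary positions. Define
\begin{equation}
u=t-z,\qquad v=t+z,\qquad \zeta=x+iy .
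\end{equation}
The nucleation events $X_i=(u_i,v_i,\zeta_i)$ are mutually spacelike, and we write
\begin{equation}
s_{ij}=|\zeta_i-\zeta_j|^2-(u_i-u_j)(v_i-v_j)>0,\qquad U_i=u-u_i .
\end{equation}

A bubble nucleated by quantum tunneling is $O(1,3)$ invariant about its center, whatever the potential or the wall thickness~\cite{Coleman,CDL}. We make the usual idealization that the colliding solution keeps the symmetries common to its bubbles~\cite{HMS,KTW}. Thus matter and metric are invariant under every isometry of the false vacuum that fixes all $X_i$ and preserves the direction of time. This neglects the overlap of the initial profiles and fluctuations around the classical solution, which can be amplified in collisions~\cite{Bond}.

In the wave zone, $r h_{AB}$ with $A,B\in\{x,y\}$ depends only on $u$ and on the direction of observation. The Weyl tensor is
\begin{equation}
C_{\mu\nu\rho\sigma}=-\tfrac12\,\ddot h_{AB}\,(k\wedge e^A)_{\mu\nu}(k\wedge e^B)_{\rho\sigma}+o(1/r),
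\label{eq:weyl}
\end{equation}
where $h_{xx}=-h_{yy}=h_+$, $h_{xy}=h_\times$, and a dot denotes $d/du$.

Now consider three bubbles. We exclude the directions for which $u_1=u_2=u_3$, of which there are at most two for non-collinear events. Let
\begin{equation}
\Delta=(u_3-u_1)(\zeta_2-\zeta_1)-(u_2-u_1)(\zeta_3-\zeta_1),
\label{eq:Delta}
\end{equation}
and rotate the transverse axes so that $\Delta$ is real. The condition $\mathrm{Im}\,\Delta=0$ says that the three points $(u_i,y_i)$ lie on a line. All three events therefore lie in a hyperplane
\begin{equation}
y=\lambda u+y_0 .
\label{eq:mirror}
\end{equation}
Its normal $\nu=e^y+\lambda k$ satisfies $\nu^2=1$ and $\nu\cdot k=0$. The reflection $X\to X-2(\nu\cdot X-y_0)\nu$ is then a symmetry of the solution, and it acts on vectors as
\begin{equation}
k\to k,\qquad e^x\to e^x,\qquad e^y\to-e^y-2\lambda k .
\end{equation}
So $k\wedge e^x$ is even and $k\wedge e^y$ is odd. For every $u$, the hyperplane contains a light ray along $k$ with that retarded time, and on this ray the tensor \eqref{eq:weyl} must equal its mirror image. This gives $\ddot h_\times=0$, and therefore $h_\times=0$, since there is no wave at early times. In arbitrary transverse axes, for $\Delta\neq0$,
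\begin{equation}
h_++ih_\times=\frac{\Delta^2}{|\Delta|^2}\times(\text{a real function of }u).
\label{eq:linear}
\end{equation}
Hence, \emph{three vacuum bubbles emit an exactly linearly polarized wave}. Its polarization angle, $\arg\Delta$, is independent of time, frequency and the scalar potential. For two bubbles a mirror \eqref{eq:mirror} exists for every orientation of the axes, and we recover the absence of radiation found in Refs.~\cite{Wu,KTW}.

The mirror also exists when gravity is strong. For a de Sitter false vacuum embedded in $\mathbb R^{1,4}$, three generic events span a three-dimensional subspace. The isometries fixing them act on the orthogonal plane as boosts or rotations, together with reflections. Where their orbits are spacelike, an invariant metric takes the form
\begin{equation}
ds^2=g_{ab}(y)\,dy^a dy^b+g_{\chi\chi}(y)\,d\chi^2,
\end{equation}
because $\chi\to-\chi$ removes the mixed terms, as for Einstein--Rosen waves~\cite{ER}. Every surface of constant $\chi$ is a mirror. Wherever the dominant part of the Weyl tensor has the form \eqref{eq:weyl}, its null direction $k$ is unique and thus tangent to the mirror, so $\ddot h_\times=0$ for $e^y\propto\partial_\chi$. Reference~\cite{Trailovic} found that supercooled transitions driven by quantum tunneling need at least three bubbles. We see that a third bubble does not by itself spoil their polarization.

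A plasma, a time cutoff or the envelope prescription violates the assumptions above. We treat a universe with a preferred frame after calculating the three-bubble signal.

\section{GW signal}

To show that the wave \eqref{eq:linear} is nonzero, and to go beyond three bubbles, we use the bulk-flow model~\cite{Jinno,Konstandin}. From now on $t$ is conformal time, and the scale factor is either $a=1$ or $a\propto t$. In both cases $a h_{ij}$ obeys the flat wave equation with source $16\pi G a^3T^{\rm TT}_{ij}$.

Each element of a thin wall moves radially with constant velocity $v_w\hat{\mathbf n}$, before and after collision. Until it enters another bubble, it collects the energy $\rho\,a^3d^3x$ from the volume it sweeps. Here $\rho$ is the released energy density, including constant efficiency factors. The energy $E$ of the element redshifts as $1/a$, and it contributes $E\hat n_i\hat n_j\delta^3(\mathbf x-\mathbf x(t))$ to $a^3T_{ij}$. The far-field formula~\cite{Weinberg} integrates this source over the plane $t-z=u$, which gives
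\begin{equation}
h_++ih_\times=\frac{2G\rho}{a r}\,W(u),\qquad
W(u)=\int_{u'<u}\!d^3x\,\frac{(\hat n_x+i\hat n_y)^2}{1-v_w\hat n_z}\,\frac{a^4(t')}{a(t)} .
\label{eq:W}
\end{equation}
In the integral, $t'$ is the time at which $\mathbf x$ is first swept, $u'=t'-z$, and $t=t'+(u-u')/(1-v_w\hat n_z)$.

In this section we set $a=v_w=1$. An uncollided wall then has $T^{\mu\nu}=\frac23\rho\,\ell^\mu\ell^\nu\delta(\ell^2)$ on the future cone of $X_i$, with $\ell=X-X_i$. Its divergence cancels that of the false-vacuum term $-\rho\eta^{\mu\nu}$, and a collided wall is free null dust. The source is therefore conserved and Lorentz covariant, as the previous section requires.

On the plane of fixed $u$, the wall of bubble $i$ is the paraboloid
\begin{equation}
v=f_i(\zeta)=v_i+\frac{|\zeta-\zeta_i|^2}{U_i},
\end{equation}
with $f_i=+\infty$ for $U_i\le0$. The uncollided walls lie at $v=f\equiv\min_if_i$. Writing $\db=\partial/\partial\bar\zeta$, we have
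\begin{equation}
\frac{\hat n_x+i\hat n_y}{1-\hat n_z}=\frac{\zeta-\zeta_i}{U_i}=\db f_i,\qquad
d^3x=\frac{du'\,dx\,dy}{1-\hat n_z}.
\label{eq:g}
\end{equation}
Let $u_1$ be the smallest of the $u_i$. We subtract the source of an isolated bubble at $X_1$, which is spherical and does not radiate. Equivalently, one may damp the source by $e^{-\epsilon t}$ and let $\epsilon\to0$. With $F=f-f_1$, Eq.~\eqref{eq:W} becomes
\begin{equation}
\dot W=\int dx\,dy\,\big[(\db f)^2-(\db f_1)^2\big]=\int dx\,dy\,(\db F)^2 .
\label{eq:news}
\end{equation}
The cross term integrates to zero because $\db f_1$ is holomorphic and $F$ has compact support. Indeed, $F=\min(0,F_2,\dots,F_n)$, where for $U_j>0$
\begin{equation}
F_j=B_j|\zeta-c_j|^2-\frac{s_{1j}}{u_j-u_1},\qquad
B_j=\frac{u_j-u_1}{U_1U_j},\qquad
c_j=\zeta_1+U_1\frac{\zeta_j-\zeta_1}{u_j-u_1},
\label{eq:discs}
\end{equation}
and each $F_j$ is negative on a disc centered at $c_j$.

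The cells $\mathcal C_i=\{f=f_i\}$ form a M\"obius diagram~\cite{Mobius}, whose edges are circular arcs. In each cell $(\db F)^2=\db(F\db F)$, so Stokes' theorem gives
\begin{equation}
\dot W=\frac1{2i}\sum_{\rm arcs}\int F\,(\db F_i-\db F_j)\,d\zeta ,
\end{equation}
with $\mathcal C_i$ to the left of the arc and $\mathcal C_j$ to its right. Arcs bordering $\mathcal C_1$ have $F=0$ and drop out. Any other arc is centered at $c_{ij}=(B_ic_i-B_jc_j)/(B_i-B_j)$, the case $B_i=B_j$ following by continuity. Set $\xi=\zeta-c_{ij}$ and $q=B_i(c_{ij}-c_i)$. On the arc, $|\xi|$ is constant, $F=\text{const}+\bar q\xi+q|\xi|^2/\xi$, and $\db F_i-\db F_j=(B_i-B_j)\xi$. The integrand is thus a polynomial in $\xi$, and
\begin{equation}
\dot W=\frac1{2i}\sum_{\rm arcs}(B_i-B_j)
\left[\xi^2\left(\frac F2-\frac{\bar q\,\xi}{6}+\frac{q\,\bar\xi}{2}\right)\right]_{\rm start}^{\rm end}.
\label{eq:closed}
\end{equation}
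This is a closed form for any number of bubbles. Complete circles contribute nothing, so only the triple points, where three walls meet, enter.

For three bubbles, $\dot W$ vanishes unless the circles $F_2=0$ and $F_3=0$ cross. If they do, choose coordinates with $c_2<c_3$ real, so that the crossings lie at $x_0\pm iY$. A single arc contributes. It runs upward between the crossings with $\mathcal C_2$ on its left, and $F=0$ at its ends. Here $q$ is real, $(B_2-B_3)q=B_2B_3(c_2-c_3)$, and at the upper end $\mathrm{Im}(-\xi^3/6+\xi|\xi|^2/2)=2Y^3/3$. Equation~\eqref{eq:discs} gives $B_2B_3(c_2-c_3)=\Delta/(U_1U_2U_3)$, so in arbitrary axes
\begin{equation}
\dot W=-\frac23\,\frac{\Delta^2}{|\Delta|}\,\frac{Y^3}{U_1U_2U_3}.
\end{equation}

To find $Y$, let $\ell_i$ be the null vector from $X_i$ to a triple point, so that $\ell_i\cdot\ell_j=-s_{ij}/2$ and $k\cdot\ell_i=-U_i$. The triple point lies at distance $Y$ from the mirror \eqref{eq:mirror}, so $\ell_1,\ell_2,\ell_3,k$ span the four-volume $Y|\Delta|$. Their Gram determinant is minus the square of this volume, which yields
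\begin{equation}
4Y^2|\Delta|^2=\Lambda(u)\equiv2(p_1p_2+p_2p_3+p_3p_1)-p_1^2-p_2^2-p_3^2,
\label{eq:Lambda}
\end{equation}
with $p_1=s_{23}U_1$, $p_2=s_{13}U_2$ and $p_3=s_{12}U_3$. The identity is algebraic and also holds for imaginary $Y$, so the circles cross precisely when $\Lambda>0$. We obtain
\begin{equation}
\dot h_++i\dot h_\times=-\frac{G\rho}{6r}\,\frac{\Lambda(u)^{3/2}}{\bar\Delta^2\,U_1U_2U_3}
\label{eq:three}
\end{equation}
when $\Lambda$ and all $U_i$ are positive, and zero otherwise. The phase of this expression confirms Eq.~\eqref{eq:linear} independently.

As an example, let the bubbles nucleate at $t=0$ on a triangle of area $A$, inscribed in a circle of radius $L$ about the origin. For a line of sight at angle $\theta$ to its normal, $|\Delta|=2A\sin\theta$ and $Y^2=u^2/\sin^2\theta-L^2$. With the $x$ axis in the plane of the triangle,
\begin{equation}
\dot h_+=-\frac{8G\rho A}{3r}\,\frac{(u^2-L^2\sin^2\theta)^{3/2}}{\sin^2\theta\;U_1U_2U_3},\qquad h_\times=0,
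\end{equation}
for $u>L\sin\theta$. The curvature $\ddot h_+$ is a pulse which decays at late times. The signal is singular only along the normal, where the triple points of an isolated cluster travel forever.

Finally, consider four bubbles nucleated, in some unit of length, at
\begin{equation}
(u_i,v_i,\zeta_i)=(0,0,0),\quad(1,-1,0),\quad(1,1,1+i),\quad(1,2,-\sqrt3).
\end{equation}
These events are mutually spacelike, with $s_{1j}=1$, $s_{23}=2$, $s_{24}=3$ and $s_{34}>4$. The discs \eqref{eq:discs} have centers $u\zeta_j$ and radius $\sqrt{u(u-1)}<u$, so discs $3$ and $4$ never meet. The signal is then the sum of Eq.~\eqref{eq:three} for the triples $123$ and $124$, which have $\Lambda=4u(u-2)$ and $\Lambda=3u(u-4)$:
\begin{equation}
\dot h_++i\dot h_\times=-\frac{G\rho}{6r}\,\frac{\sqrt u}{(u-1)^2}
\Big[\sqrt3\,(u-4)_+^{3/2}+4i\,(u-2)_+^{3/2}\Big],
\label{eq:four}
\end{equation}
where $(x)_+=\max(x,0)$. The wave is purely $\times$ until $u=4$, when a $+$ component appears. No choice of axes removes either one. At large frequency their relative phase is $2\omega$ up to a constant, so the polarization is elliptical. The disjointness of the discs and the differences in onset times and angles persist under small changes of the events and of the line of sight. Hence, \emph{three is the largest number of vacuum bubbles for which linear polarization is guaranteed}.

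\section{Early Universe Bubbles}

The two pulses in Eq.~\eqref{eq:four} are each linearly polarized. We now show that a similar decomposition into bursts holds for any number $n\ge2$ of bubbles, also in the radiation era and with no restriction on their size relative to the Hubble radius. Here we take $0<v_w<1$, and we treat $v_w=1$ in the Appendix. The nucleation events lie in a fixed bounded region, on which $a$ is bounded away from zero, and each lies outside the other bubbles.

Let $\gamma=(1-v_w^2)^{-1/2}$. An element of wall $i$ crosses the plane $t-z=u$ at $\mathbf x-\mathbf x_i=v_wU_i\hat{\mathbf n}/(1-v_w\hat n_z)$. This is an ellipsoid, which we parametrize by a unit vector $\mathbf m$ that is constant for each element:
\begin{equation}
\mathbf x-\mathbf x_i=R_i\big(m_x,\,m_y,\,\gamma(m_z+v_w)\big),\qquad
R_i=\gamma v_wU_i,\qquad
t=t_i+\gamma^2U_i(1+v_wm_z).
\label{eq:ellipsoid}
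\end{equation}
In the coordinates $(x,\,y,\,z/\gamma-\gamma v_w^2u)$, the bubbles are balls of radius $R_i$ with fixed centers. Using $d^3x=\gamma(1+v_wm_z)R_i^2\,dR_i\,d\Omega$ and $1-v_w\hat n_z=\gamma^{-2}/(1+v_wm_z)$, Eq.~\eqref{eq:W} becomes
\begin{equation}
W(u)=\sum_{i:\,u_i<u}\int_{u_i}^u\!du'\,(u'-u_i)^2\int_{S_i(u')}\!d\Omega\,K_i,\qquad
K_i=\gamma^4v_w^3(m_x+im_y)^2\frac{a^4(t')}{a(t)} .
\label{eq:Wsub}
\end{equation}
Here $S_i(u')$ is the set of directions not yet covered by another ball, and $t'$ is the time \eqref{eq:ellipsoid} evaluated at $u'$. For bounded $u$, the kernel $K_i$ is smooth in $(\mathbf m,u,u')$, with derivatives bounded uniformly over configurations.

Let $D_{ij}\mathbf e_{ij}$, with $|\mathbf e_{ij}|=1$, be the vector from the center of ball $i$ to that of ball $j$. The difference $d_{ij}=R_i-R_j$ is constant, and $|d_{ij}|<D_{ij}$ because neither bubble nucleates inside the other. The balls touch at the time $u_{ij}$ at which $R_i+R_j=D_{ij}$. Afterwards, by the law of cosines, ball $j$ covers the cap
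\begin{equation}
\mathbf m\cdot\mathbf e_{ij}>\mu_{ij}=\frac{d_{ij}}{D_{ij}}+\frac{\sigma_{ij}}{U_i},\qquad
\sigma_{ij}=\frac{D_{ij}^2-d_{ij}^2}{2\gamma v_wD_{ij}} .
\end{equation}
We call a configuration generic if the $\zeta_i$ are distinct, the $u_{ij}$ are distinct, no three centers are collinear, and no point of first contact lies on a third sphere. This excludes only a set of measure zero.

We differentiate Eq.~\eqref{eq:Wsub} twice and use $U_i^2\dot\mu_{ij}=-\sigma_{ij}$, which gives
\begin{equation}
\ddot W=-\sum_{i\ne j}\sigma_{ij}\int_{A_{ij}(u)}\!d\varphi\;K_i\big|_{u'=u}+Z(u).
\label{eq:Wdd}
\end{equation}
The set $A_{ij}(u)$ consists of the azimuths on the rim of cap $ij$ that no third ball covers, and it is empty for $u<u_{ij}$. The remainder $Z$ collects the terms in which no derivative acts on $S_i$. They are integrals of smooth functions over $S_i$, either multiplied by $U_i$ or $U_i^2$, or integrated over $u'$. Since $S_i$ shrinks continuously and monotonically, $Z$ is continuous and has total variation at most $Cn$ on a bounded interval.

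Two properties follow from Eq.~\eqref{eq:Wdd}. First, a rim meets a third sphere in at most two points, so each integral is continuous for $u>u_{ij}$. At $u_{ij}$ it stays zero if the contact point lies inside a third ball. Otherwise $A_{ij}$ and $A_{ji}$ jump from the empty set to the full circle, at $\mathbf m=\pm\mathbf e_{ij}$. The only discontinuities of $\ddot W$ are therefore the jumps
\begin{equation}
J_{ij}=-4\pi\gamma^4v_w^3\,\sigma_{ij}\,a^3(t_{ij})\,\frac{(\zeta_i-\zeta_j)^2}{D_{ij}^2}
\label{eq:jump}
\end{equation}
at the uncovered contacts, where $t_{ij}$ is the conformal time of the contact. There is at least one jump, since the earliest contact cannot be covered. Such jumps give $|\tilde W|^2\sim\omega^{-6}$, in agreement with the $\Omega_{\rm GW}\sim\omega^{-3}$ falloff found numerically for slow walls~\cite{Konstandin}.

Second, the total variation of $\ddot W$ stays bounded even near degenerate configurations. At fixed $\varphi$, the polar angle of a rim point is monotonic in $u$, so $K_i$ has uniformly bounded variation. The point is covered by ball $k$ when $U_i\,\mathbf m\cdot\mathbf e_{ik}>U_i\mu_{ik}$. Since $U_i\mu_{ij}$ and $U_i\mu_{ik}$ are linear in $u$, this inequality compares a linear function with a multiple of the square root of a quadratic. It switches at most twice for each $k$. Using $\sigma_{ij}\le D_{ij}/(2\gamma v_w)$ and summing over pairs, we find
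\begin{equation}
\int|d\ddot W|\le C n^3,
\label{eq:TV}
\end{equation}
where $C$ does not depend on $n$ or on the positions of the events in the region.

An isolated cluster never stops colliding, so we multiply $W$ by a fixed smooth real function that switches it off after all contacts have occurred. This leaves the jumps \eqref{eq:jump} unchanged and makes Eq.~\eqref{eq:TV} valid on the whole $u$ axis.

\section{Observable Signatures of Linear Polarization}

Different jumps have different polarization angles, and a Fourier transform of the whole signal mixes them. We therefore resolve the polarization in time as well as in frequency.

\subsection{Stokes Parameters}

Let $b(s)$ be any nonzero smooth complex function of compact support, for example $e^{is}$ times a broad window. With $W=W_++iW_\times$, the amplitudes at time $u$ and frequency $\omega\sim1/\tau$ are
\begin{equation}
H_a(u)=-\int ds\;b'''(s)\,W_a(u+\tau s)
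=\tau^2\int b\Big(\frac{u'-u}{\tau}\Big)\,d\ddot W_a(u'),\qquad a\in\{+,\times\}.
\label{eq:filter}
\end{equation}
The three derivatives suppress leakage from low frequencies. The intensity and the circular Stokes parameter are
\begin{equation}
I=|H_+|^2+|H_\times|^2,\qquad V=-2\,\mathrm{Im}(H_+H_\times^*),
\end{equation}
and the degree of linear polarization is $\sqrt{1-V^2/I^2}$. For the two-bubble waves of Ref.~\cite{Trailovic} and the three-bubble waves \eqref{eq:linear}, $V=0$ for all $u$ and $\tau$.

For a generic $n$-bubble configuration, we separate the jumps in Eq.~\eqref{eq:filter}:
\begin{equation}
\tau^{-2}H_a(u)=\sum_{\rm jumps}J_{ij,a}\;b\Big(\frac{u_{ij}-u}{\tau}\Big)+\mathcal E_a(u),
\end{equation}
where $J_{ij,+}$ and $J_{ij,\times}$ are the real and imaginary parts of $J_{ij}$. The term $\mathcal E_a$ comes from a continuous function of bounded variation. It therefore obeys $\sup|\mathcal E_a|\to0$ and $\int|\mathcal E_a|\,du=O(\tau)$ as $\tau\to0$, so that $\int|\mathcal E_a|^4du=o(\tau)$. For small $\tau$ the terms of the sum do not overlap, and each has $V=0$ because its coefficients are real. H\"older's inequality bounds the cross terms, and we obtain
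\begin{equation}
\tau^{-9}\!\int V^2du\to0,\qquad
\tau^{-9}\!\int I^2du\to\sum_{\rm jumps}|J_{ij}|^4\int|b|^4ds>0 .
\label{eq:limits}
\end{equation}
Hence, \emph{for any number of bubbles, the high-frequency signal is a sequence of linearly polarized bursts}.

\subsection{Non-Gaussianity}

As in Ref.~\cite{Trailovic}, we model the background from a given direction as a sum over statistically independent patches. We let their signals arrive at Poisson-distributed times with rate $\mathcal R$. Seto~\cite{Seto} showed that fourth-order correlations of such a background separate the mean $I^2$ and $V^2$ of its bursts, and we use his observation in the following form.

Let $H_{R/L}=(H_+\pm iH_\times)/\sqrt2$, and let $\mathcal H_{R/L}$ be their sums over all patches. For $A,B\in\{R,L\}$, Campbell's theorem~\cite{Kingman} gives the connected correlators as
\begin{equation}
\kappa_{AB}\equiv\langle\mathcal H_A\mathcal H_A^*\mathcal H_B\mathcal H_B^*\rangle_c
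=\mathcal R\,\Big\langle\int|H_A|^2|H_B|^2du\Big\rangle,
\end{equation}
where the last average is over the nucleation history of one patch. Since $|H_R|^2+|H_L|^2=I$ and $(|H_R|^2-|H_L|^2)^2=V^2$,
\begin{equation}
\Pi(\tau)\equiv\frac{\kappa_{RR}+\kappa_{LL}-2\kappa_{RL}}{\kappa_{RR}+\kappa_{LL}+2\kappa_{RL}}
=\frac{\langle\int V^2du\rangle}{\langle\int I^2du\rangle}.
\label{eq:Pi}
\end{equation}
This ratio vanishes exactly when the filtered patch signals are linearly polarized. It would be $1/3$ for polarization states distributed uniformly over the Poincar\'e sphere. Unlike the kurtosis $1-2/(7N_{\rm eff})$ of Ref.~\cite{Trailovic}, it does not depend on the number of contributing patches. Independent Gaussian backgrounds and noise also leave it unchanged.

\subsection{Effect of Bubble-Number Fluctuations}

It remains to average Eq.~\eqref{eq:limits}, which requires that rare, nearly degenerate configurations do not dominate. Let the bubble number have any distribution with $\langle n^{12}\rangle<\infty$ and nonzero probability of $n\ge2$. This includes a Poisson distribution of any mean. For each $n$, let the nucleation events have any joint probability density, so that almost every configuration is generic.

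Minkowski's inequality applied to Eq.~\eqref{eq:filter}, together with Eq.~\eqref{eq:TV}, gives for every $\tau$
\begin{equation}
\tau^{-9}\!\int V^2du\le\tau^{-9}\!\int I^2du
\le\Big(\int|d\ddot W|\Big)^4\int|b|^4ds\le C' n^{12}.
\end{equation}
By dominated convergence, the limits \eqref{eq:limits} may then be taken inside the averages in Eq.~\eqref{eq:Pi}. Therefore
\begin{equation}
\lim_{\tau\to0}\Pi(\tau)=0
\label{eq:final}
\end{equation}
for every $0<v_w<1$ and every mean bubble number.

Thus, in the thin-wall limit, patches with more than two bubbles do not wash out the linear polarization at high frequency, and the transition need not be slow. It also follows that linear polarization at high frequency does not identify a two-bubble origin. For that purpose one must test $\Pi$ at wavelengths comparable to the bubble size.

\section{Conclusions}

We have shown that three Lorentz-invariant vacuum bubbles emit exactly linearly polarized GWs, with an angle fixed by the nucleation events alone. For thin walls the waveform is the elementary expression \eqref{eq:three}, and Eq.~\eqref{eq:four} shows that exact polarization fails at four bubbles. In the bulk-flow model, in flat space or during radiation domination, linear polarization reappears on short time scales for any bubble number. For subluminal walls it leads to the relation \eqref{eq:final} among the fourth-order cumulants of the stochastic background.

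The high-frequency results apply to time scales that are short compared with the spacing of the bursts within a patch, but long compared with the wall thickness. For luminal walls we have established them for individual configurations only. We also make no claim of detectability. Although $\Pi$ is independent of the number of patches, the cumulants that define it become small relative to the squared variance when many patches overlap.

It would be useful to compare Eq.~\eqref{eq:three} with wave-zone signals from lattice simulations, and to calculate $\Pi$ near the peak of the spectrum as a function of the mean bubble number.

\section{Appendix}

In this Appendix, we treat any number of luminal walls, with $a=1$ or $a\propto t$. We show that, for almost every configuration, each retarded time $u_0$ has a neighborhood in which
\begin{equation}
W(u)=e^{2i\psi}S(u)+Z(u),
\label{eq:local}
\end{equation}
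where $\psi$ is constant, $S$ is real and $\ddot Z$ is Lipschitz.

We call a root of the quadratic \eqref{eq:Lambda} a tangency if the three corresponding $U_i$ are positive. At a tangency two triple points merge. We assume that the $u_i$ are distinct, that every triple has $\Delta\ne0$, and that the tangencies are simple roots, distinct from each other and from the $u_i$. We also assume that no fourth wall passes through a point of tangency, and that at $u=u_l>u_1$ the point $\zeta_l$ lies in the interior of a cell. Each condition fails only on a set of measure zero.

By Eqs.~\eqref{eq:W} and \eqref{eq:g},
\begin{equation}
W(u)=\int_{u_1}^u du'\,M(u,u'),\qquad
M=\sum_{i\ge2}\int_{\mathcal C_i(u')}dx\,dy\,(\Phi_i-\Phi_1),\qquad
\Phi_i=g_i^2\,\frac{a^4(t')}{a(t)},
\end{equation}
where $g_i=(\zeta-\zeta_i)/(u'-u_i)$, $t'=(u'+f_i)/2$ and $t=t'+(u-u')(1+|g_i|^2)/2$.

The part of the integral with $u'\le u_0-\epsilon$ is smooth in $u$ near $u_0$. Indeed, $|\partial_u^k a^{-1}(t)|\le k!\,a^{-1}(t)(u-u')^{-k}$. Moreover, $\int_{\mathcal C_i}|g_i|^2$ stays bounded as $u'\to u_i$, because the cell has area $O(u'-u_i)$ and $|g_i|^2=O(1/(u'-u_i))$ on it.

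If $u_0$ is none of the $u_i$, the $\Phi_i$ are smooth for $u'$ near $u_0$. The circles $f_i=f_j$ have positive radii and move smoothly. The derivative $\partial_{u'}M$ consists of integrals over the cells and of the boundary term
\begin{equation}
\sum_{\rm arcs}\int d\ell\;(\Phi_i-\Phi_j)\,c_\perp ,
\label{eq:boundary}
\end{equation}
where $c_\perp$ is the normal velocity of the arc. This term is bounded, and the same holds with any smooth integrand. Integrals of smooth functions over the cells are therefore Lipschitz, and $\ddot W$ equals Eq.~\eqref{eq:boundary} at $u'=u$ up to a Lipschitz function. There are now three cases.

First, suppose that $u_0$ is neither a tangency nor one of the $u_i$. The edge between $\mathcal C_i$ and $\mathcal C_j$ is the intersection over $k$ of the arcs $\{f_i=f_j\le f_k\}$. The ends of these arcs are triple points, which move smoothly. Thus Eq.~\eqref{eq:boundary} is Lipschitz, and Eq.~\eqref{eq:local} holds with $S=0$.

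Second, suppose that $u_0$ is a tangency of the triple $ijk$, at the point $\zeta_0$ and conformal time $t_0$. If this point lies inside a fourth bubble, no edge of the triple passes near it, and the first case applies. Otherwise we call the tangency exposed, and the cells near $\zeta_0$ are those of the isolated triple. Subtract $a^3(t_0)W_{ijk}$, where $W_{ijk}$ is the flat-space three-bubble waveform. Near $\zeta_0$, the integrand of Eq.~\eqref{eq:boundary} then contains the factor $\Phi_i-\Phi_j-a^3(t_0)(g_i^2-g_j^2)$, which vanishes at $(\zeta_0,u_0)$, and similarly for the other two edges. By Eq.~\eqref{eq:Lambda}, the merging ends lie within $O(|u-u_0|^{1/2})$ of $\zeta_0$ and move with speed $O(|u-u_0|^{-1/2})$. Their contribution to the derivative of Eq.~\eqref{eq:boundary} is therefore bounded. So Eq.~\eqref{eq:local} holds with $e^{2i\psi}S=a^3(t_0)W_{ijk}$. The onset of the pulse \eqref{eq:three} thus survives both the other bubbles and the expansion.

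Third, suppose that $u_0=u_l$. For $l=1$, $W$ vanishes nearby. Otherwise the new cell is at first a small disc inside a single cell $\mathcal C_j$. Then $W$ is the waveform without bubble $l$, to which the first case applies, plus the waveform of the isolated pair $jl$. The latter is a real multiple of $(\zeta_l-\zeta_j)^2$, by the two-bubble reflection symmetry used in Ref.~\cite{Trailovic}. This establishes Eq.~\eqref{eq:local}.

Now cover a bounded interval of $u$ with finitely many such neighborhoods. In axes rotated by $\psi$, only $Z$ contributes to $H_\times$, so Eq.~\eqref{eq:filter} gives $H_\times=O(\tau^3)$. Since $I$ and $V$ are rotation invariant, $V^2\le C\tau^6I$ on the whole interval for small $\tau$. The Cauchy--Schwarz inequality then gives $\int V^2du\le C'\tau^6(\int I^2du)^{1/2}$.

At an exposed tangency, Eq.~\eqref{eq:three} shows that $S$ is a nonzero multiple of $(\pm(u-u_0))_+^{5/2}$, up to terms that can be absorbed in $Z$. The filter does not annihilate this function, because fractional integration is injective on functions of compact support. Hence $I\ge c\,\tau^5$ on an interval of length proportional to $\tau$, and $\int I^2du\ge c'\tau^{11}$. We conclude that, on any bounded interval with an exposed tangency in its interior,
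\begin{equation}
\frac{\int V^2\,du}{\int I^2\,du}=O(\tau^{1/2}).
\end{equation}
The constant depends on the configuration, and we have not shown that this limit commutes with the ensemble average for $v_w=1$.

\end{document}
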